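\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\XS}{X\times S}
\newcommand{\DXS}{\cD_{X\times S/S}}
\newcommand{\pOS}{p^{-1}\cO_S}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\Dbd}{\mathsf{D}^{\mathrm b}}
\newcommand{\rhol}{\mathrm{rhol}}
\newcommand{\cc}{{\CC\textup{-c}}}
\newcommand{\rc}{{\RR\textup{-c}}}
\newcommand{\ho}{\cH\!\mathit{om}}
\newcommand{\Rhom}{R\ho}
\newcommand{\tho}{T\ho}
\newcommand{\Db}{\mathfrak{Db}}
\newcommand{\Dpi}{{}_{\scriptscriptstyle\mathrm D}\pi}
\newcommand{\Di}{{}_{\scriptscriptstyle\mathrm D}i}
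\newcommand{\wt}{\widetilde}
\newcommand{\moins}{\smallsetminus}
\newcommand{\isom}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pDR}{{}^{\mathrm p}DR}
\DeclareMathOperator{\pSol}{{}^{\mathrm p}Sol}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Riemann-Hilbert correspondence with one parameter]
{A short proof of the Riemann-Hilbert correspondence for mixed twistor $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
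Monteiro Fernandes and Sabbah constructed a right quasi-inverse to the solution functor
on one-parameter families of regular holonomic $\cD$-modules, and showed that it
reconstructs the families coming from mixed twistor $\cD$-modules. We deduce both theorems
from the absolute Riemann-Hilbert correspondence and one explicit computation for a family
of local systems. The argument uses no twistor theory and applies to all regular holonomic
complexes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex manifold of dimension $n$, let $S$ be a complex curve, and write
$p:\XS\to S$ for the second projection. Following \cite{MFS13,MFS19}, a coherent
$\DXS$-module is \emph{holonomic} if its characteristic variety lies in $\Lambda\times S$
with $\Lambda\subset T^*X$ closed, conic, analytic and Lagrangian. It is \emph{regular} if
in addition its derived restriction to each fibre of $p$ is regular holonomic. The solution
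functor $\pSol$ sends the corresponding category $\Dbd_\rhol(\DXS)$ to the category
$\Dbd_\cc(\pOS)$ of $S$-$\CC$-constructible complexes. In \cite{MFS19}, Monteiro Fernandes
and Sabbah define a functor $\RH^S$ in the opposite direction (see Section~\ref{subsec:RH})
and prove two theorems about it. We give a short proof of both. The first one is
\cite[Th.\,3]{MFS19}.

\begin{theoremintro}\label{th:1}
For $F\in\Dbd_\cc(\pOS)$, the complex $\RH^S(F)$ belongs to $\Dbd_\rhol(\DXS)$, and
$\pSol(\RH^S(F))\simeq F$ functorially in $F$.
\end{theoremintro}

The second one, \cite[Th.\,5]{MFS19}, is the special case of the next statement in which
$S=\CC^*$ and $\cM,\cN$ are modules underlying mixed twistor $\cD$-modules with exponents
in $\RR\times\{0\}$. The general case is due to Fiorot, Monteiro Fernandes and Sabbah
\cite{FMFS21}.

\begin{theoremintro}\label{th:2}
For $\cM,\cN\in\Dbd_\rhol(\DXS)$ there is a canonical isomorphism, functorial in $\cM$,
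\[\tag{$*$}
\cM\simeq\RH^S(\pSol\cM),
\]
and the solution functor induces a bijection
\[\tag{$**$}
\Hom_{\DXS}(\cM,\cN)\isom\Hom_{\pOS}(\pSol\cN,\pSol\cM).
\]
\end{theoremintro}

The proof in \cite{MFS19} rests on three bodies of results: a structure theory of modules
of D-type (moderate growth, ramification of the parameter), a functorial calculus for
$\RH^S$ (resolutions of constructible sheaves, a tempered Poincar\'e lemma, direct images,
specialization), and Mochizuki's operations on mixed twistor $\cD$-modules. The articles
\cite{FMFS21,FMFS23} dispense with the third by developing the first two further. The
article \cite{FMFS23} also allows $\dim S>1$, which we do not consider. We need none of the
three, for the following reasons.

\begin{enumerate}
\item
We use an \emph{embedded} resolution of singularities. The sheaves of tempered
distributions upstairs and downstairs are then the same, and $\RH^S(L)$ can be written down
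directly for a family of local systems $L$ on a stratum (Proposition~\ref{prop:L}).
\item
The isomorphism $\pSol\RH^S(F)\simeq F$ can be tested on the fibres of $p$. There it is a
case of Kashiwara's comparison theorem on the manifold $\XS$.
\item
We never pull a regular holonomic module $\cM$ back to a resolution, and so we need no
normal form for it. Generically on its support, $\cM$ is isomorphic to a shift of some
$\RH^S(L)$. This isomorphism extends to a morphism on each fibre of $p$, hence on $\XS$,
because $S$ is uncountable (Proposition~\ref{prop:ext}). The cone has smaller support.
\end{enumerate}

Our contribution consists of these three shortcuts, and the other ideas are borrowed. The
induction on the support and the twist by $x^A$ come from Kashiwara \cite[\S7]{Ka84}, and
are adapted to families in \cite{MFS19}. The lattice in Proposition~\ref{prop:L} is
Deligne's \cite{De70}. The countability argument on Laurent coefficients is Barlet's
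\cite[Lem.\,2.12]{MFS19}. The use of the diagonal and of Nakayama's lemma for full
faithfulness is that of \cite[\S4.3]{MFS19}. That stability under restriction can replace
twistor theory is the insight of \cite{FMFS21,FMFS23}; for objects of the form $\RH^S(F)$
this stability was observed in \cite{FMF18}.

Section~\ref{sec:1} lists the results we quote. All of them predate \cite{MFS19}, and no
statement of \cite{MFS19,FMF18,FMFS21,FMFS23} is assumed. Section~\ref{sec:2} contains the
computation of $\RH^S(L)$, and the two theorems are proved in Section~\ref{sec:3}.

\section{Preliminary results}\label{sec:1}

\subsection{Notation}
We abbreviate $\cO=\cO_{\XS}$ and $\cD=\DXS$. We set $\Sol=\Rhom_\cD(\cdot,\cO)$,
$\DR=\Rhom_\cD(\cO,\cdot)$, $\pSol=\Sol[n]$, $\pDR=\DR[n]$ and
$\bD F=\Rhom_{\pOS}(F,\pOS)[2n]$. A map between manifolds and its product with
$\mathrm{Id}_S$ are denoted by the same letter. For $W\subset X$ locally closed we put
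$F_W=F\otimes\CC_{W\times S}$.

In local questions $S$ is a disc with coordinate $s$. The \emph{fibre} $Li_a^*\cM$ of a
complex at $a\in S$ is denoted by $\cM_a$; it is the cone of $s-a$, restricted to
$X\times\{a\}$. \emph{Strict} means without $\cO_S$-torsion. An \emph{$S$-local system} is
a sheaf locally isomorphic to $p^{-1}G$ with $G$ coherent over $\cO_S$, so a strict one is
locally free over $\pOS$. The cohomology sheaves of an object of $\Dbd_\rc(\pOS)$ (resp.\
$\Dbd_\cc(\pOS)$) are $S$-local systems along the strata of a subanalytic (resp.\ complex
analytic) stratification of $X$.

\subsection{A reminder on the absolute case}
We use the standard stability properties of regular holonomic $\cD_X$-modules
(subquotients, extensions, duality, external products, proper direct images), the
regularity of meromorphic connections with a logarithmic lattice, and the following results
of \cite{Ka84}. Here $Y\subset X$ is a hypersurface and $j:X\moins Y\hookrightarrow X$.

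\begin{enumerate}
\item[(A1)]
For $M,N\in\Dbd_\rhol(\cD_X)$ we have
$\Rhom_{\cD_X}(M,N)\isom\Rhom(\Sol N,\Sol M)$, and similarly for $\DR$. If $N\simeq N(*Y)$,
then $\DR N\simeq Rj_*j^{-1}\DR N$, so every morphism $j^{-1}M\to j^{-1}N$ extends to $X$.
\item[(A2)]
If $Z\subset X$ is a closed submanifold of codimension $c$, then
\[
\tho(\CC_{Z\moins Y},\cO_X)\simeq\cH^c_{[Z]}(\cO_X)(*Y)[-c].
\]
\item[(A3)]
For $M\in\Dbd_\rhol(\cD_X)$ and $G\in\Dbd_\rc(\CC_X)$, the functor $\Rhom_{\cD_X}(M,\cdot)$
turns $\tho(G,\cO_X)\to\Rhom(G,\cO_X)$ into an isomorphism \cite[Cor.\,8.6]{Ka84}.
\end{enumerate}

\subsection{A reminder on the relative case}
\begin{enumerate}
\item[(R1)]
An $S$-local system on $W\times S$, with $W$ a contractible manifold, has the form
$p^{-1}G$. The category $\Dbd_\cc(\pOS)$ is stable by $\Rhom_{\pOS}$, and $\bD$ is an
involution on it. If $\cM$ is a holonomic complex, so is its dual $\bD\cM$, the complexes
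$\Sol\cM$ and $\DR\cM$ are $S$-$\CC$-constructible, and the natural morphism
$\pDR\cM\to\bD\pSol\cM$ is an isomorphism. These functors commute with taking fibres. See
\cite[\S\S2--3]{MFS13}.
\item[(R2)]
A morphism between $S$-$\CC$-constructible complexes is an isomorphism if all its fibres
are \cite[Prop.\,2.2]{MFS13}. Indeed, $s-a$ is then bijective on the cohomology stalks of
the cone at $(x,a)$, and Nakayama's lemma applies.
\item[(R3)]
If $\pi:\wt X\to X$ is proper and $\cN$ is a holonomic $\cD_{\wt X\times S/S}$-module
generated by a coherent $\cO_{\wt X\times S}$-submodule, then $\Dpi_*\cN$ is holonomic
\cite[Th.\,4.2, Cor.\,4.3]{SS94}.
\item[(R4)]
Let $i:H\hookrightarrow X$ be a closed submanifold of codimension $c$. A coherent
$\cD$-module $\cM$ supported on $H\times S$ is the direct image of the coherent module
$\Di^*\cM[-c]$, and $\Char\cM$ is the inverse image of the characteristic variety of the
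latter by $T^*X|_H\to T^*H$. This is Kashiwara's equivalence \cite[\S4.8]{Ka03}. Its proof,
based on the decomposition $\cM=\bigoplus_k\partial_t^k\ker t$ for $H=\{t=0\}$, is
unaffected by parameters.
\item[(R5)]
An $\cO$-coherent $\cD$-module has the form $L\otimes_{\pOS}\cO$ for an $S$-local system
$L$ \cite[Th.\,I.2.23]{De70}.
\end{enumerate}

\subsection{Local reductions}\label{subsec:red}
We call a bounded complex of $\cD$-modules \emph{locally regular} if it is holonomic near
each point of $\XS$ and all its fibres are regular holonomic. Such complexes form a
triangulated category. The exact sequences
\[
0\to\cH^0\bigl((\cH^k\cM)_a\bigr)\to\cH^k(\cM_a)\to
\cH^{-1}\bigl((\cH^{k+1}\cM)_a\bigr)\to0
\]
show that a complex is locally regular if and only if its cohomology modules are. Thus
$\Dbd_\rhol(\cD)$ consists of the locally regular complexes for which a single $\Lambda$
works on all of $\XS$.

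Both of our inductions will use the following choice. Let $Z\subset X$ be closed analytic of
dimension $\leq d$, and a union of strata of a complex stratification. Near a given point
$x_o$, choose a holomorphic function $f\neq0$ which vanishes on the strata of $Z$ of
dimension $<d$, but on no $d$-dimensional component of the germ $(Z,x_o)$. Put
$Y=f^{-1}(0)$ and $Z^*=Z\moins Y$. After shrinking $X$,
\begin{equation}\label{eq:Y}
\dim(Z\cap Y)<d,\quad\text{and $Z^*$ is smooth and locally equal to a $d$-dimensional stratum.}
\end{equation}
Only finitely many components of $Z^*$ meet a compact set. So, given an $S$-local system on
$Z^*\times S$ and $s_o\in S$, we can shrink $X$ and $S$ around $(x_o,s_o)$ until its torsion
is killed by a power of $s-s_o$.

\section{Relative tempered cohomology}\label{sec:2}

\subsection{Extendable distributions}
Let $\Db$ be the sheaf of distributions on $\XS$, and let $\Dol$ denote the Dolbeault
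complex, in all the variables of $\XS$, with coefficients in a given sheaf. For $U\subset X$
open and subanalytic, $\Db_U$ denotes the sheaf on $\XS$ of those distributions on
$U\times S$ which locally extend to $\XS$. If $W$ is subanalytic in $X$ and closed in $U$,
let $\Db_W\subset\Db_U$ consist of the sections vanishing on $(U\moins W)\times S$. This is
Kashiwara's sheaf $\tho(\CC_{W\times S},\Db)$. It does not depend on $U$, and
$\Dol\Db_W=\tho(\CC_{W\times S},\cO)$.

\begin{lemma}\label{lem:dist}\mbox{}
\begin{enumerate}
\item
Let $g$ be a $C^\infty$ function on $U\times S$. Assume that, locally on $\XS$, $g$ and each
of its derivatives is bounded by a negative power of the distance to $X\moins U$. Then
multiplication by $g$ preserves $\Db_W$.
\item
Let $\pi:\wt X\to X$ be a proper morphism of complex manifolds which is an isomorphism over
the complement of $Y=f^{-1}(0)$, and such that $\pi^{-1}(Y)$ is a normal crossing divisor.
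If $U\cap Y=\varnothing$, then $\pi_*\Db_{\pi^{-1}W}=\Db_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are classical, and we may assume $W=U$. By the Hahn-Banach theorem, a
distribution $u$ is locally extendable if and only if, for each compact set $K$, there is a
bound $|\langle u,\psi\rangle|\leq C\|\psi\|_{C^m}$ for the test forms $\psi$ supported in
$K\cap(U\times S)$. Such forms vanish to infinite order outside $U\times S$, so Taylor's
formula gives $\|g\psi\|_{C^m}\leq C\|\psi\|_{C^{m'}}$ for some $m'$. This proves (1).

For (2), we clearly have $\|\pi^*\psi\|_{C^m}\leq C\|\psi\|_{C^m}$. Conversely, the
derivatives of $\psi$ are combinations of those of $\pi^*\psi$, with coefficients bounded by
negative powers of $|f\circ\pi|$. As $f\circ\pi$ is locally a monomial times a unit,
Taylor's formula gives $\|\psi\|_{C^m}\leq C\|\pi^*\psi\|_{C^{m'}}$. Since $\pi$ is proper,
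the two extendability conditions agree.
\end{proof}

\subsection{The functor $\RH^S$}\label{subsec:RH}
The objects of the site $X_{\mathrm{sa}}\times S_{\mathrm{sa}}$ are the finite unions of
products $U\times V$ of relatively compact subanalytic open sets, and its coverings are
those having a finite subcovering. Let $\rho$ be the natural morphism from $\XS$ to this
site (it is called $\rho'$ in \cite{MFS19}), and put $\cA=\rho_*\pOS$. Monteiro Fernandes
and Prelli \cite[Lem.\,3.4, \S5]{MFP14} construct an $\cA$-submodule
$\cT=\Db^{t,S,\sharp}_{\XS}$ of $\rho_*\Db$, on which differential operators act, and which
satisfies
\begin{equation}\label{eq:T}
R\Gamma(U\times V;\cT)=\Gamma(X\times V;\Db_U).
\end{equation}
The complex $\cO^{t,S,\sharp}_{\XS}$ is $\Dol\cT$, and for $F\in\Dbd_\rc(\pOS)$ one defines
\[
\RH^S(F)=\rho^{-1}\Rhom_\cA(R\rho_*F,\Dol\cT)[n].
\]
This is the functor of \cite{MFS19}, where $R\rho_*$ is written $\rho_*$; the proof below
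shows that the two agree on constructible sheaves. It commutes with restriction to open
subsets of $X$ and of $S$. For a sheaf $F$ we also set
\[
T(F)=\rho^{-1}\ho_\cA(\rho_*F,\cT)\ \subset\
\rho^{-1}\ho_\cA(\rho_*F,\rho_*\Db)=\ho_{\pOS}(F,\Db).
\]
From now on, $W$ and $W_i$ denote locally closed subanalytic subsets of $X$.

\begin{lemma}\label{lem:RH}\mbox{}
\begin{enumerate}
\item
$\RH^S(\CC_W\boxtimes\cO_S)=\tho(\CC_{W\times S},\cO)[n]$.
\item
Locally on $\XS$, any $F\in\Dbd_\rc(\pOS)$ is obtained from sheaves $\CC_W\boxtimes\cO_S$
by finitely many shifts and cones. If $F=F_{W_0}$, one can take all $W\subset W_0$.
\item
If $F$ is a strict $S$-$\RR$-constructible sheaf, then $\RH^S(F)=\Dol T(F)[n]$. Given an
epimorphism $\bigoplus_i\CC_{W_i}\boxtimes\cO_S\to F$ with $(W_i)$ locally finite, a section
of $\ho_{\pOS}(F,\Db)$ lies in $T(F)$ if and only if its $i$-th component lies in
$\Db_{W_i}$ for every $i$.
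\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be an $S$-$\RR$-constructible sheaf, and take a subanalytic triangulation of $X$
adapted to $F$ \cite[Prop.\,8.2.5]{KS90}. Let $\sigma$ be an open simplex and $x\in\sigma$.
The open star $\St(\sigma)$ is homeomorphic to a cone with vertex $x$, each open ray of
which lies in one simplex. Hence $F$ is conic on $\St(\sigma)\times S$, and
\cite[Prop.\,3.7.5]{KS90} gives, for $V\subset S$ open and Stein,
\begin{equation}\label{eq:star}
R\Gamma(\St(\sigma)\times V;F)=R\Gamma(V;F|_{\{x\}\times S})=\Gamma(V;F|_{\{x\}\times S}).
\end{equation}
The triangulation can be made compatible with any given subanalytic open set, so every
object of the site has a finite covering by such products. Therefore $R\rho_*F=\rho_*F$, and
$\rho_*$ is exact on $S$-$\RR$-constructible sheaves.

(1) Take first $F=\CC_U\boxtimes\cO_S$ with $U$ open. The group \eqref{eq:star} is zero
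unless $\St(\sigma)\subset U$. Thus $\rho_*F$ is the extension by zero of the restriction of
$\cA$ to $U\times S$, and the derived sections of $\Rhom_\cA(\rho_*F,\cT)$ on $U'\times V$
are $R\Gamma((U\cap U')\times V;\cT)$. By \eqref{eq:T} we obtain, for $W=U$,
\begin{equation}\label{eq:W}
\rho^{-1}\Rhom_\cA(\rho_*(\CC_W\boxtimes\cO_S),\cT)=\Db_W.
\end{equation}
The same then holds for $W$ closed in $U$, because $\Db_U\to\Db_{U\moins W}$ is onto with
kernel $\Db_W$. It remains to take Dolbeault complexes.

(2) We may assume that $F$ is a sheaf. The skeleta give, locally, a finite filtration of $F$
with quotients $F_\sigma=\CC_\sigma\boxtimes G_\sigma$, by (R1). Each coherent
$\cO_S$-module $G_\sigma$ has locally a free resolution of length one. (This also shows that
$\RH^S(F)$ is bounded.) For the last assertion, take the triangulation compatible with
$W_0$.

(3) If $F$ is strict, the $G_\sigma$ are locally free. By \eqref{eq:W}, the complex
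$\rho^{-1}\Rhom_\cA(\rho_*F,\cT)$ is then concentrated in degree zero, whence the first
assertion. The given epimorphism remains one after applying $\rho_*$. So a morphism
$\rho_*F\to\rho_*\Db$ takes values in $\cT$ exactly when its components do.
\end{proof}

\subsection{The case of an $S$-local system}\label{subsec:L}
Let $Y=f^{-1}(0)$ be a hypersurface, possibly empty, and let $Z$ be a closed analytic subset
such that $Z^*=Z\moins Y$ is smooth of pure dimension $d=n-c$. Let $L$ be a strict $S$-local
system on $Z^*\times S$, with dual $L^\vee$. Its extension by zero to $\XS$ is still denoted
by $L$. We work near a point $(x_o,s_o)$ and shrink $X$ and $S$ freely.

By embedded resolution of singularities \cite{Hi64,BM97}, there is a proper morphism
$\pi:\wt X\to X$ from a manifold, which is an isomorphism over $X\moins Y$, such that
$\wt Y=\pi^{-1}(Y)$ is a normal crossing divisor and the closure $\wt Z$ of $Z^*$ in $\wt X$
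is smooth and transverse to $\wt Y$. Thus each point of $\wt Z$ is the centre of a
\emph{chart}, by which we mean a polydisc $P$ with coordinates
$(x_1,\dots,x_d,z_1,\dots,z_c)$ in which
\[
\wt Z=\{z=0\},\qquad\wt Y=\{x_1\cdots x_\ell=0\}.
\]
Put $\cB=\cH^c_{[\wt Z\times S]}(\cO_{\wt X\times S})$. In a chart, its sections are written
uniquely as finite sums $\sum_\alpha u_\alpha(x,s)\partial_z^\alpha\delta$, where $\delta$
is the class of $1/z_1\cdots z_c$.

In a chart, let $e=(e_1,\dots,e_r)$ be a multivalued basis of $L^\vee$. The monodromy around
$x_i=0$ is $e\mapsto eT_i$, for commuting matrices $T_1,\dots,T_\ell\in\GL_r(\cO(S))$. Since
$\pi$ is proper, we may assume that the $T_i$ of all the charts fall into finitely many
conjugacy classes. Fix a branch of the logarithm near the finite set of all their
eigenvalues at $s_o$. After shrinking $S$, holomorphic functional calculus defines commuting
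matrices $A_i=(2\pi\sqrt{-1})^{-1}\log T_i$, holomorphic on $S$, whose eigenvalues are
bounded uniformly in $s$ and in the chart. The frame
\[
\varepsilon=e\,x^{-A},\qquad x^{A}:=x_1^{A_1(s)}\cdots x_\ell^{A_\ell(s)},
\]
is single-valued.

\begin{proposition}\label{prop:L}
The complex $\RH^S(L)$ is locally regular. Moreover $\RH^S(L)\simeq R\pi_*\cN[d]$, where
$\cN$ is a $\cD_{\wt X\times S/S}(*\wt Y)$-module supported on $\wt Z\times S$, which
coincides with $L^\vee\otimes_{\pOS}\cB$ away from $\wt Y$ and is given in each chart by
\begin{equation}\label{eq:N}
\cN=\varepsilon\cdot\cB(*\wt Y)^r.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step one: computation on $\wt X$.}
Put $\wt L=\pi^{-1}L$. In a chart $P$, a section of $\ho_{\pOS}(\wt L,\Db)$ is written
$\varepsilon u$, where $u$ is a vector of distributions on $(P\moins\wt Y)\times S$
supported on $Z^*\times S$. Cover $P\moins\wt Y$ by finitely many open sets $U$, each a
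product of half-discs in the variables $x_1,\dots,x_\ell$ and of discs in the others. On
$U$, the components of $\varepsilon u$ in the basis $e$ are $x^{-A}u$, and
Lemma~\ref{lem:dist}(1) applies to the entries of $x^{\pm A}$. Applying the criterion of
Lemma~\ref{lem:RH}(3) to $\wt L$ and to $\CC_{Z^*}\boxtimes\cO_S$, we get
\[
T(\wt L)=\varepsilon\cdot\Db_{Z^*}^r\quad\text{on }P\times S.
\]
The frame $\varepsilon$ is holomorphic, so this identification commutes with
$\overline\partial$. By (A2) on $\wt X\times S$, the complex $\Dol T(\wt L)$ has a single
cohomology sheaf $\cN$, in degree $c$, and $\cN$ is as described in the statement.

\smallskip
\emph{Step two: $\cN$ satisfies the hypotheses of \textup{(R3)}.}
For $k\in\NN$, let $\cN_k$ be the coherent $\cO_{\wt X\times S}$-submodule generated, in a
chart, by the entries of $\varepsilon\,(x_1\cdots x_\ell)^{-k}\delta$. It does not depend on
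the chart. Indeed, $\delta$ generates the part of $\cB$ killed by the ideal of $\wt Z$, and
a change of chart multiplies $\varepsilon$ by an invertible holomorphic matrix, because the
branch of the logarithm is fixed. For $i\leq\ell$ and $\beta\in\ZZ^\ell$ we have
\[
\partial_{x_i}(\varepsilon\,x^\beta\delta)=\varepsilon\,(\beta_i-A_i)\,x_i^{-1}x^\beta\delta.
\]
Choose $k$ such that $\beta_i-A_i$ is invertible whenever $\beta_i\leq-k$. Then $\cN_k$
generates $\cN$ over $\cD_{\wt X\times S/S}$. The filtration that it generates has
$\cO$-coherent terms, so $\cN$ is coherent. As $\cN_k$ is killed by the $z_j$ and is stable
by $x_i\partial_{x_i}$ ($i\leq\ell$) and $\partial_{x_i}$ ($i>\ell$), the variety $\Char\cN$
lies in the product with $S$ of the Lagrangian variety
\[
\{z=0,\quad x_i\xi_i=0\ (i\leq\ell),\quad\xi_i=0\ (i>\ell)\},
\]
where $\xi_i$ is the symbol of $\partial_{x_i}$. Note also that $\cN$ is strict, and that
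each of its fibres is the direct image, by $\wt Z\hookrightarrow\wt X$, of a meromorphic
connection with a logarithmic lattice. These fibres are therefore regular holonomic.

\smallskip
\emph{Step three: return to $X$.}
Triangulate $X$ compatibly with $Y$ and $Z$. The sets $W_\sigma=\St(\sigma)\cap Z$, for
$\sigma\subset Z^*$, are contractible, avoid $Y$ and cover $Z^*$. Hence $L$ is a quotient of
a locally finite sum of sheaves $\CC_{W_\sigma}\boxtimes\cO_S$, and Lemmas~\ref{lem:RH}(3)
and~\ref{lem:dist}(2) give $T(L)=\pi_*T(\wt L)$.

By Lemma~\ref{lem:dist}(1), $f\circ\pi$ and its complex conjugate act invertibly on
$T(\wt L)$. The Jacobian of $\pi$ vanishes only on $\wt Y$. Hence $\pi^*$ identifies the
$(0,q)$-forms with coefficients in $T(L)$ with those with coefficients in $T(\wt L)$, and we
have a morphism of rings $\pi^{-1}\cD\to\cD_{\wt X\times S/S}(*\wt Y)$. The terms of
$\Dol T(\wt L)$ are modules over the latter ring, and they are soft, being
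$C^\infty$-modules. Therefore, in $\Dbd(\cD)$,
\[
\RH^S(L)[-n]=\Dol T(L)=\pi_*\Dol T(\wt L)\simeq R\pi_*\cN[-c].
\]
For the same reason, the transfer module of $\pi$, once localized along $\wt Y$, is
$\cD_{\wt X\times S/S}(*\wt Y)$, so that $R\pi_*\cN\simeq\Dpi_*\cN$. This complex is
holonomic by (R3). Its fibres are the direct images of the fibres of $\cN$, and so they are
regular.
\end{proof}

\section{Proof of the main results}\label{sec:3}

\subsection{Proof of Theorem \ref{th:1}}

\subsubsection*{Local regularity}
We show that $\RH^S(F)$ is locally regular near a given point $(x_o,s_o)$. We may assume
that $F$ is a sheaf supported on $Z\times S$, with $Z$ closed analytic of dimension
$\leq d$. We argue by induction on $d$, starting from $Z=\varnothing$. Choose $Y$ as in
\eqref{eq:Y} for a stratification adapted to $F$. In the exact sequence
\[
0\to F_{Z^*}\to F\to F_{Z\cap Y}\to0,
\]
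the last term is covered by the induction hypothesis. The first one is the extension by zero
of an $S$-local system, whose torsion we may assume to be killed by a power of $s-s_o$. This
local system is a successive extension of a strict one and of local systems killed by
$s-s_o$. Each of the latter is the cone of $s-s_o$ on a strict local system
$L_0\boxtimes\cO_S$, where $L_0$ is an ordinary local system on $Z^*$.
Proposition~\ref{prop:L} now gives the assertion.

\subsubsection*{The solution complex}
The inclusion $\cT\subset\rho_*\Db$ induces a morphism
$\RH^S(F)\to\Rhom_{\pOS}(F,\cO)[n]$. Since $\DR\cO=\pOS$, we obtain a morphism of
triangulated functors on $\Dbd_\rc(\pOS)$,
\[
\theta_F:\pDR\RH^S(F)\longrightarrow\bD F.
\]
We claim that its fibre at any $a\in S$ is an isomorphism. This is a local question, and by
Lemma~\ref{lem:RH}(2) we may take $F=\CC_W\boxtimes\cO_S$. By Lemma~\ref{lem:RH}(1), the
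fibre is then obtained, up to a shift, from the natural morphism
\[
\tho(\CC_{W\times S},\cO)\longrightarrow\Rhom(\CC_{W\times S},\cO)
\]
by forming the Koszul complex of $(\partial_{x_1},\dots,\partial_{x_n},s-a)$. This amounts
to applying $\Rhom_{\cD_{\XS}}(M,\cdot)$ with $M=\cO_X\boxtimes\cD_S/\cD_S(s-a)$, which is a
regular holonomic $\cD_{\XS}$-module. The claim thus follows from (A3) on the manifold
$\XS$.

Now let $F$ be $S$-$\CC$-constructible and put $\cM=\RH^S(F)$. As $\cM$ is locally
holonomic, (R1) and (R2) apply near each point, and $\theta_F$ is an isomorphism. Hence
$\bD\pSol\cM\simeq\bD F$, and biduality gives $\pSol\cM\simeq F$, functorially in $F$.

\subsubsection*{The characteristic variety}
It remains to find a single $\Lambda$. The microsupport of $F$ lies in
$\Lambda\times T^*S$, where $\Lambda$ is the union of the conormal bundles of a complex
$\mu$-stratification adapted to $F$ \cite[\S2]{MFS13}. The coherent complex
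$\cD_{\XS}\otimes_\cD\cM$ has solution complex $F[-n]$, so its characteristic variety is the
microsupport of $F$ \cite[Th.\,11.3.3]{KS90}. This variety is also the inverse image of
$\Char\cM$ in $T^*X\times T^*S$. Hence $\Char\cM\subset\Lambda\times S$.\qed

\subsection{Lowering the dimension of the support}

\begin{proposition}\label{prop:ext}
Let $\cM$ be a locally regular module on which $s-s_o$ is injective, supported on
$Z\times S$ with $Z$ closed analytic of dimension $\leq d$. Near any point $(x_o,s_o)$ there
exist an $S$-$\CC$-constructible complex $F$ and a morphism $\cM\to\RH^S(F)$ whose cone is
supported on $Z'\times S$, with $Z'$ closed analytic of dimension $<d$.
\end{proposition}

\begin{proof}
We may assume that $\Char\cM\subset(\bigcup_\alpha T^*_{X_\alpha}X)\times S$ for a complex
stratification compatible with $Z$. Choose $Y$ as in \eqref{eq:Y}. Over $X\moins Y$, the
variety $\Char\cM$ is contained in $T^*_{Z^*}X\times S$. By (R4), $\cM$ is there the direct
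image of a module on $Z^*\times S$ whose characteristic variety lies in the zero section,
and which is thus $\cO_{Z^*\times S}$-coherent. By (R5), this module comes from an $S$-local
system. As $s-s_o$ is injective on it, this local system is strict after shrinking, and we
write it $L^\vee$. With $\pi$ and $\cN$ as in Proposition~\ref{prop:L}, we have obtained an
isomorphism
\[
\varphi:\cM|_{(X\moins Y)\times S}\isom(\pi_*\cN)|_{(X\moins Y)\times S}.
\]

Let us show that $\varphi$ extends to a morphism $\cM\to\pi_*\cN$. Let $m$ be a section of
$\cM$ on $U\times V$, with $V$ a disc. In a chart $P\subset\pi^{-1}(U)$ we have a Laurent
expansion
\[
\varphi(m)=\varepsilon\sum_{\alpha,\beta}u_{\alpha\beta}(s)\,x^\beta\,\partial_z^\alpha\delta,
\qquad u_{\alpha\beta}\in\cO_S(V)^r,
\]
where $\beta$ runs over $\ZZ^\ell\times\NN^{d-\ell}$. Only finitely many $\alpha$ occur,
since $(P\cap Z^*)\times V$ is connected.

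Fix $a\in V$. The complex $R\pi_*(\cN/(s-a)\cN)$ is regular holonomic by
Proposition~\ref{prop:L}, and it is localized along $Y$. The $\cD_X$-module $\cM/(s-a)\cM$
is regular holonomic too. By (A1), the reduction of $\varphi$ modulo $s-a$ extends to a
morphism $\cM/(s-a)\cM\to\pi_*(\cN/(s-a)\cN)$. In view of \eqref{eq:N}, there is thus an
integer $k(a)$ such that
\[
u_{\alpha\beta}(a)=0\quad\text{as soon as }\beta_i<-k(a)\text{ for some }i.
\]
Some value $k$ is taken by $k(a)$ for uncountably many $a$, and these points accumulate in
$V$. Hence $u_{\alpha\beta}$ vanishes identically if $\beta_i<-k$ for some $i$. This means
that $\varphi(m)$ extends to a section of $\cN$ on $P\times V$.

These extensions are unique, because $\cN$ has no nonzero section supported on
$\wt Y\times S$. They therefore glue to a $\cD$-linear morphism
\[
\cM\longrightarrow\pi_*\cN\longrightarrow R\pi_*\cN\simeq\RH^S(L[d]),
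\]
whose cone is supported on $(Z\cap Y)\times S$.
\end{proof}

\begin{corollary}\label{cor:res}
Let $i:H\hookrightarrow X$ be a closed submanifold. If $\cM$ is a locally regular complex,
then $\Di^*\cM$ is holonomic near each point of $H\times S$.
\end{corollary}

\begin{proof}
We work near $(x_o,s_o)$, in coordinates such that $H=\{t_1=\dots=t_c=0\}$. If the
conclusion holds for two terms of a distinguished triangle, it holds for the third.

Assume first that $\cM=\RH^S(F)$. The set $X\moins H$ is the disjoint union of the sets
$W_k=\{t_1=\dots=t_{k-1}=0,\ t_k\neq0\}$. By Lemma~\ref{lem:dist}(1), $t_k$ is invertible on
$\Db_W$ for $W\subset W_k$. By Lemma~\ref{lem:RH}(1) and (2), it is then invertible on the
cohomology of $\RH^S(F_{W_k})$, so that $\Di^*\RH^S(F_{W_k})=0$. Hence
$\Di^*\cM\simeq\Di^*\RH^S(F_H)$. Now $\RH^S(F_H)$ is holonomic by Theorem~\ref{th:1} and is
supported on $H\times S$, so (R4) gives the conclusion.

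In general we may assume that $\cM$ is a module supported on $Z\times S$, and we argue by
induction on $\dim Z$. If $s-s_o$ is injective on $\cM$, we use the morphism of
Proposition~\ref{prop:ext}. Its target has just been treated, and its cone is locally
regular and falls under the induction hypothesis.

Otherwise, the kernel $K$ of $s-s_o$ is a regular holonomic $\cD_X$-module, placed on
$X\times\{s_o\}$. It is the cone of $s-s_o$ on $\cO\otimes_{\cO_X}K$, which is a strict
locally regular module supported on $Z\times S$. So $K$ is locally regular and satisfies the
conclusion, and we can replace $\cM$ with $\cM/K$. The coherent submodules
$\ker(s-s_o)^m$ form a locally stationary sequence, so after finitely many such steps
$s-s_o$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}
Let $\cM,\cN\in\Dbd_\rhol(\cD)$, and let $\bD\cM\boxtimes\cN$ denote the derived external
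product over $S$, a complex of $\cD_{X\times X\times S/S}$-modules. Tensoring local filtered
free resolutions shows that its characteristic variety lies in
$\Char\bD\cM\times_S\Char\cN$, and its fibres $\bD(\cM_a)\boxtimes\cN_a$ are regular. It is
thus locally regular. Let $i:X\hookrightarrow X\times X$ be the diagonal. Since $\cM$ is
coherent, we have, as in the absolute case,
\[
\Rhom_\cD(\cM,\cN)\simeq\Rhom_\cD(\cM,\cD)\otimes^L_\cD\cN
\simeq\DR(\bD\cM\otimes^L_\cO\cN)\simeq\DR\Di^*(\bD\cM\boxtimes\cN).
\]
By Corollary~\ref{cor:res} and (R1), this complex is $S$-$\CC$-constructible near each
point. The target of the natural morphism
\begin{equation}\label{eq:ff}
\Rhom_\cD(\cM,\cN)\longrightarrow\Rhom_{\pOS}(\Sol\cN,\Sol\cM)
\end{equation}
is $S$-$\CC$-constructible as well, by (R1). The fibre of \eqref{eq:ff} at $a$ is the
analogous morphism for $\cM_a$ and $\cN_a$, which is an isomorphism by (A1). By (R2),
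\eqref{eq:ff} is an isomorphism, and applying $H^0R\Gamma(\XS;\cdot)$ gives $(**)$.

Thus $\pSol$ is fully faithful on $\Dbd_\rhol(\cD)$. By Theorem~\ref{th:1}, the complex
$\RH^S(\pSol\cM)$ lies in this category, and we have a functorial isomorphism
$\pSol\RH^S(\pSol\cM)\isom\pSol\cM$. It comes from a unique morphism
$\cM\to\RH^S(\pSol\cM)$. By full faithfulness, this morphism is an isomorphism and is
functorial in $\cM$. This is $(*)$.\qed

\begin{thebibliography}{99}

\bibitem{BM97}
E.~Bierstone \& P.~Milman, \emph{Canonical desingularization in characteristic zero by
blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997),
207--302.

\bibitem{De70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lect.
Notes in Math., vol.~163, Springer-Verlag, 1970.

\bibitem{FMF18}
L.~Fiorot \& T.~Monteiro Fernandes, \emph{Relative strongly regular holonomic
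$\cD$-modules and the Riemann-Hilbert correspondence}, arXiv:1811.07151.

\bibitem{FMFS21}
L.~Fiorot, T.~Monteiro Fernandes \& C.~Sabbah, \emph{Relative regular Riemann-Hilbert
correspondence}, Proc. London Math. Soc. \textbf{122} (2021); arXiv:1906.09725.

\bibitem{FMFS23}
\bysame, \emph{Relative regular Riemann-Hilbert correspondence II}, Compositio Math.
\textbf{159} (2023); arXiv:2203.05444.

\bibitem{Hi64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of
characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Ka84}
M.~Kashiwara, \emph{The Riemann-Hilbert problem for holonomic systems}, Publ. RIMS, Kyoto
Univ. \textbf{20} (1984), 319--365.

\bibitem{Ka03}
\bysame, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monographs, vol.~217,
American Mathematical Society, 2003.

\bibitem{KS90}
M.~Kashiwara \& P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss.,
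vol.~292, Springer-Verlag, 1990.

\bibitem{MFP14}
T.~Monteiro Fernandes \& L.~Prelli, \emph{Relative subanalytic sheaves}, Fund. Math.
\textbf{226} (2014), 79--100.

\bibitem{MFS13}
T.~Monteiro Fernandes \& C.~Sabbah, \emph{On the de Rham complex of mixed twistor
$\cD$-modules}, Internat. Math. Res. Notices (2013), no.~21, 4961--4984.

\bibitem{MFS19}
\bysame, \emph{Riemann-Hilbert correspondence for mixed twistor $\cD$-modules}, J.~Inst.
Math. Jussieu \textbf{18} (2019); arXiv:1609.04192.

\bibitem{SS94}
P.~Schapira \& J.-P.~Schneiders, \emph{Index theorem for elliptic pairs}, Ast\'erisque,
vol.~224, Soci\'et\'e Math\'ematique de France, 1994.

\end{thebibliography}
\end{document}
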